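\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bE}{\mathbb E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\ket}[1]{\vert #1\rangle}
\newcommand{\proj}[1]{\vert #1\rangle\langle #1\vert}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[The exact gap of PVBS models]{The Exact Spectral Gap of Product Vacua and Boundary State Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the spectral gap of the Product Vacua with Boundary States (PVBS) models on $\bZ^d$ for every dimension, every number of particle species and all values of the parameters. It equals $\min_a\sum_k(1-\lambda_{a,k})^2/(1+\lambda_{a,k}^2)$. For $d=1$ this was conjectured by Bachmann and Nachtergaele. For $d\geq2$ and three or more species, even the existence of the gap was known only perturbatively. On an arbitrary connected subset of $\bZ^d$, we show that the gap is within a constant factor of the smallest one-species gap, and that it is open exactly when all one-particle gaps are. We then find the gap of every rectangular box up to constants and classify the gapped convex volumes. An example shows that a model with a bound ground state can be gapless.
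\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A spectral gap above the ground state is the basic hypothesis in the classification of ground state phases \cite{BMNS} and in the theory of their stability \cite{MZ}. In more than one dimension there are few models with non-commuting interactions for which it has been verified, and fewer for which the value of the gap is known.

The \emph{Product Vacua with Boundary States} (PVBS) models are a standard test case. They were introduced as spin chains by Bachmann and Nachtergaele \cite{BN12,BN14} and extended to $\bZ^d$ by Bachmann, Hamza, Nachtergaele and Young \cite{BHNY}. They describe $n$ species of hard-core particles, with a parameter $\lambda_{a,k}>0$ for each species $a$ and each lattice direction $k$. The main theorem of \cite{BHNY} concerns $n=1$. It gives a lower bound for the gap on finite and infinite rectangular boxes, obtained by the martingale method \cite{N}, and an upper bound on $\bZ^d$. The two bounds do not match.

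Later work has addressed the existence of the gap. For $n=1$, Bishop, Nachtergaele and Young \cite{BNY} decided it on $\bZ^d$ and on all half-spaces; see also \cite{KL}. Bishop \cite{B} decided it on $\bZ^d$ for $n=2$. He suggested that the result extends to any number of species and to volumes bounded by hyperplanes, and raised the question of curved boundaries. For arbitrary $n$ and $d\geq2$, Lemm and Nachtergaele \cite{LM} proved a uniform gap on tori when $\delta^a/2\leq\lambda_{a,k}\leq2\delta^a$ with $\delta$ sufficiently small, leaving open boundary conditions aside. In $d=1$ the gap is known to exist for all $n$ when no parameter equals one \cite{BN14}, and a formula for its value was conjectured in \cite{BN12}.

In this paper we determine the gap exactly, for all $n$, $d$ and $\lambda$, on $\bZ^d$ and on every infinite box to which no particle binds. When the bulk gap is positive, it is also the exact gap of all large tori. In particular, the upper bound of \cite{BHNY} is an equality and the formula conjectured in \cite{BN12} is correct for the infinite chain. On all other boxes we determine the gap up to constant factors. We also reduce the existence of a gap on an arbitrary connected volume to a one-particle problem, and we solve that problem for convex volumes.

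The results are stated in Section~\ref{sec:setup}. Section~\ref{sec:gs} describes the ground states and rewrites the energy as a Dirichlet form. The lower bounds are proved in Section~\ref{sec:lower}. The exact one rests on a two-site inequality, which bounds the Hamiltonian from below by a weighted perimeter of the set of occupied sites. Section~\ref{sec:upper} contains the matching upper bounds and three examples which mark the limits of the results. One of them disproves the expectation, expressed in \cite{BHNY}, that a model with a bound ground state is always gapped. We close with the questions that remain.

\section{General Setup and Results}\label{sec:setup}

\subsection{The $n$-Species PVBS Model}
Each site carries the space $\bC^{n+1}$, with basis vectors $\ket0$ for a vacancy and $\ket1,\dots,\ket n$ for the species. Let $\lambda_{a,k}\in(0,\infty)$ for $1\leq a\leq n$ and $1\leq k\leq d$, and put $\lambda_{0,k}=1$. The interaction on an edge $(x,x+e_k)$ is the projection
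\begin{equation}\label{eq:h}
h^{(k)}=\sum_{0\leq a<b\leq n}\proj{\phi^{(k)}_{ab}}+\sum_{a=1}^n\proj{a,a},
\qquad
\phi^{(k)}_{ab}=\frac{\lambda_{a,k}\ket{a,b}-\lambda_{b,k}\ket{b,a}}{(\lambda_{a,k}^2+\lambda_{b,k}^2)^{1/2}}.
\end{equation}
We write $t_{a,k}=\log\lambda_{a,k}$, $t_a=(t_{a,1},\dots,t_{a,d})$ and $\mu_a(x)=e^{2t_a\cdot x}$, and we set
\[
\varepsilon(t)=1-\sech t,\qquad\text{so that}\qquad \varepsilon(\log\lambda)=\frac{(1-\lambda)^2}{1+\lambda^2}.
\]
Let $\tau$ be an upper bound for all $|t_{a,k}|$. Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $n$, $d$ and $\tau$ and may change from line to line.

A \emph{volume} is a connected set $\Gamma\subseteq\bZ^d$, finite or infinite, with at least two sites. Its graph distance is $d_\Gamma$. A \emph{box} is a volume $I_1\times\dots\times I_d$, where each $I_k$ is a finite interval, a half-line or $\bZ$. A configuration is a finitely supported map $\sigma:\Gamma\to\{0,\dots,n\}$, and $\cH_\Gamma$ is the $\ell^2$ space over all configurations. The Hamiltonian is
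\[
H_\Gamma=\sum_{k=1}^d\ \sum_{x,\,x+e_k\in\Gamma}h^{(k)}_{x,x+e_k}.
\]
It conserves the number $N_a$ of particles of each species. On a \emph{sector}, where all $N_a$ are fixed, it is bounded by $2dN$ with $N=\sum_aN_a$, and $H_\Gamma$ is the direct sum of these bounded operators. For infinite $\Gamma$ this is the GNS Hamiltonian of the product vacuum, as in \cite{BHNY,BNY}. The spectral gap is
\[
\gamma(\Gamma)=\inf\spec\big(H_\Gamma|_{(\ker H_\Gamma)^\perp}\big).
\]

Three quantities involve only one species $a$.
\begin{itemize}
\item $\gamma_a(\Gamma)$ is the gap of the one-species model with parameters $\lambda_{a,1},\dots,\lambda_{a,d}$.
\item $g_a(\Gamma)$ is the gap, defined in the same way, of the restriction $K_a$ of $H_\Gamma$ to the sector with a single particle, of species $a$. We identify this sector with $\ell^2(\Gamma)$.
\item $m_a(\Gamma)$ is the bottom of the spectrum in the sector with exactly two particles, both of species $a$.
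\end{itemize}
We say that species $a$ \emph{binds} to $\Gamma$ if $\sum_{x\in\Gamma}\mu_a(x)<\infty$. For $n=1$ and infinite $\Gamma$, binding is Scenario~II of \cite{BHNY} and its absence is Scenario~I.

\subsection{Results}
We first record the ground states. They are known for finite volumes and for $n\leq2$ \cite{BHNY,B}.

\begin{prop}[Ground States]\label{prop:gs}
A sector contains a ground state if and only if each species present in it occurs once and binds to $\Gamma$. That ground state is then unique and proportional to $\mu^{1/2}$, where $\mu(\sigma)=\prod_x\mu_{\sigma(x)}(x)$.
\end{prop}

For a box $\Gamma=I_1\times\dots\times I_d$ we define
\begin{equation}\label{eq:Ea}
E_a(\Gamma)=\sum_{k=1}^d\varepsilon(\bar t_{a,k}),\qquad
\bar t_{a,k}=\begin{cases}
t_{a,k}& I_k=\bZ,\\
\max(t_{a,k},0)& I_k=[\alpha,\infty),\\
\min(t_{a,k},0)& I_k=(-\infty,\alpha],\\
0& I_k\text{ finite}.
\end{cases}
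\end{equation}
Our main result is the following.

\begin{thm}[The Exact Spectral Gap]\label{thm:exact}
Let $n,d\geq1$ and $\lambda_{a,k}\in(0,\infty)$ be arbitrary.
\begin{enumerate}
\item[(i)] The gap on $\bZ^d$ is
\begin{equation}\label{eq:exact}
\gamma(\bZ^d)=\min_{1\leq a\leq n}\ \sum_{k=1}^d\frac{(1-\lambda_{a,k})^2}{1+\lambda_{a,k}^2}.
\end{equation}
\item[(ii)] If $\Gamma$ is a box to which no species binds, then $\gamma(\Gamma)=\min_aE_a(\Gamma)$.
\item[(iii)] If $\gamma(\bZ^d)>0$, then for all sufficiently large $L$ the model on the torus $(\bZ/L\bZ)^d$ has the vacuum as its only ground state, and its gap equals $\gamma(\bZ^d)$.
\end{enumerate}
\end{thm}

Thus the bulk is gapless if and only if $t_a=0$ for some species. The chains of \cite{BN12} also contain phases in the vectors $\phi_{ab}$. Formula \eqref{eq:exact} holds for them as well; see Section~\ref{sec:phases}.

On a general volume, the interaction between the species changes the gap by at most a constant factor.

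\begin{thm}[Arbitrary Volumes]\label{thm:general}
For every volume $\Gamma$ the following hold.
\begin{enumerate}
\item[(i)] $c\min_a\gamma_a(\Gamma)\leq\gamma(\Gamma)\leq\min_a\gamma_a(\Gamma)$.
\item[(ii)] If $a$ does not bind, then $\gamma_a(\Gamma)=g_a(\Gamma)$. If $a$ binds, then
\[
c\,g_a(\Gamma)^{1+d/2}\leq\gamma_a(\Gamma)=m_a(\Gamma)\leq g_a(\Gamma).
\]
\end{enumerate}
In particular, a family of volumes is uniformly gapped if and only if the one-particle operators $K_1,\dots,K_n$ are uniformly gapped on it.
\end{thm}

Next we treat the boxes left out of Theorem~\ref{thm:exact}, which include the finite ones. Suppose that $a$ binds to the box $\Gamma$. Let $\ell_1\geq\dots\geq\ell_d$ be the numbers $\min\{|I_k|,\,1+|t_{a,k}|^{-1}\}$ in decreasing order. They are finite, and they measure the extent of the bound state. Put
\[
T_a(\Gamma)=\ell_1^2+\ell_1\ell_2\log(1+\ell_2)+\ell_1\ell_2\cdots\ell_d,
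\]
where the middle term is omitted if $d=1$.

\begin{thm}[Rectangular Boxes]\label{thm:box}
Let $\Gamma$ be a finite or infinite box. Put $\Delta_a=1/T_a(\Gamma)$ if $a$ binds and $\Delta_a=E_a(\Gamma)$ otherwise. Then
\[
c\min_a\Delta_a\leq\gamma(\Gamma)\leq C\min_a\Delta_a .
\]
In particular, the gap with open boundary conditions is bounded away from zero over all finite boxes if and only if $\lambda_{a,k}\neq1$ for all $a\geq 1$ and all $k$.
\end{thm}

For comparison, take $n=1$, all parameters equal to $e^{-t}$, and a cube of side at least $1/t$. As $t\downarrow0$, the lower bound of \cite{BHNY} is of order $t^{2d}$. The true order is $t^2$ for $d=1$, $t^2/\log(1/t)$ for $d=2$, and $t^d$ for $d\geq3$. For $d\geq2$ this is much smaller than the bulk gap, so \eqref{eq:exact} is not the limit of the gaps of open boxes.

We say that a volume $\Gamma$ \emph{approximates} a closed convex set $D\subseteq\bR^d$ if there is $R\geq 1$ such that each of the two sets lies within distance $R$ of the other and $d_\Gamma(x,y)\leq R|x-y|$ for all $x,y\in\Gamma$. For example, $\Gamma$ may consist of the centers of all closed unit lattice cubes that meet $D$. Indeed, the cubes that meet a segment of length $r$ form a connected set with $O(1+r)$ elements. Every lattice half-space is of this form. Let
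\[
\rec D=\{v\in\bR^d: D+sv\subseteq D\text{ for all }s\geq0\}
\]
be the recession cone of $D$.

\begin{thm}[Convex Volumes]\label{thm:convex}
Let $\Gamma$ approximate an unbounded closed convex set $D$, and put
\[
\beta_a=\max\{t_a\cdot v: v\in\rec D,\ |v|=1\}.
\]
Species $a$ binds if and only if $\beta_a<0$. The model is gapped if and only if $\beta_a\neq0$ for $a=1,\dots,n$.
\end{thm}

A half-space in $d\geq2$ is therefore gapless exactly when some $t_a$ is a non-negative multiple of the outward normal. For $n=1$ this is the theorem of \cite{BNY}. A polyhedron is gapless exactly when some $t_a\cdot x$ attains its maximum on an unbounded face. This is the criterion proposed in \cite{B}, provided that it is applied to the unbounded faces of every dimension.

The expectation in \cite{BHNY} that Scenario~II implies a gap is thus correct for convex volumes. Part (i) below shows that it fails in general. Parts (ii) and (iii) show that the constant in Theorem~\ref{thm:general}(i) must depend on both $n$ and $\tau$, and that the identity $\gamma=\min_a\gamma_a$ behind Theorem~\ref{thm:exact} does not extend to all volumes, even if no species binds.

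\begin{prop}\label{prop:examples}\hfill
\begin{enumerate}
\item[(i)] Let $n=1$, $d=2$ and $\lambda_{1,1}=\lambda_{1,2}\in(0,1)$. There is an infinite volume to which the particle binds and on which the model is gapless.
\item[(ii)] Let $d=1$, $n\geq2$, and let all species have the same parameter. On every finite chain with at least $n$ sites, $\gamma\leq1-\cos(\pi/n)$.
\item[(iii)] Let $n=d=2$ and $t_1=-t_2=(s,3s)$. There is a volume such that, for all large $s$, no species binds, $\gamma_1=\gamma_2\geq e^{-2s}/3$, and $\gamma\leq3e^{-4s}$.
\end{enumerate}
\end{prop}

\section{Ground State Space}\label{sec:gs}

We use the ground state transformation that relates XXZ models to exclusion processes; see for example \cite{CM}. Write $\psi=\mu^{1/2}f$, so that $\|\psi\|^2=\sum_\sigma\mu(\sigma)|f(\sigma)|^2$. For an edge $e=(x,x+e_k)$, let $\sigma^e$ be obtained from $\sigma$ by swapping the two endpoints. If $\sigma(x)=a$ and $\sigma(x+e_k)=b$, then $\mu(\sigma^e)=\mu(\sigma)\lambda_{a,k}^2/\lambda_{b,k}^2$. Hence \eqref{eq:h} gives
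\begin{equation}\label{eq:form}
\langle\psi,H_\Gamma\psi\rangle=\sum_{\sigma,e}\cD_e(\sigma),\qquad
\cD_e(\sigma)=\mu(\sigma)\bigg[\frac{\lambda_{a,k}^2\,|f(\sigma^e)-f(\sigma)|^2}{2(\lambda_{a,k}^2+\lambda_{b,k}^2)}+\mathbf 1_{\{a=b\neq0\}}|f(\sigma)|^2\bigg].
\end{equation}
In particular, the quadratic form of $K_a$ becomes
\begin{equation}\label{eq:form1}
\cE_a(f)=\sum_{k=1}^d\ \sum_{x,\,x+e_k\in\Gamma}\mu_a(x)\frac{\lambda_{a,k}^2}{1+\lambda_{a,k}^2}\,|f(x+e_k)-f(x)|^2,\qquad f\in\ell^2(\Gamma,\mu_a).
\end{equation}
We shall often use that the fractions in these formulas lie between $c$ and $1$, and that one swap changes $\mu$ by a factor between $c$ and $C$.

\begin{proof}[Proof of Proposition~\ref{prop:gs}]
Since $\Gamma$ is connected, any two configurations in a sector are related by swaps. By \eqref{eq:form}, zero energy therefore forces $f$ to be constant on the sector. If a species is repeated, some configuration has two of its particles on an edge, and the constant vanishes. Otherwise a non-zero constant gives a ground state exactly when $\mu$ is summable over the sector. This is the case if every species present binds. The converse follows by summing over the position of one particle while the others are held fixed.
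\end{proof}

For one species the gap is found in a sector with at most two particles.

\begin{lem}\label{lem:one}
If $a$ does not bind, then $\gamma_a=g_a$. If $a$ binds, then $\gamma_a=m_a\leq g_a$.
\end{lem}

\begin{proof}
Let $K^{(N)}$ be the sum of $N$ copies of $K_a$, one acting on each coordinate of $\ell^2(\Gamma^N)$. The Hamiltonian for $N$ particles of species $a$ is the compression of $K^{(N)}$ to the symmetric functions that vanish whenever two coordinates coincide. Indeed, the hopping terms and the diagonal terms of singly occupied edges agree. A doubly occupied edge in direction $k$ contributes $\lambda_{a,k}^2/(1+\lambda_{a,k}^2)+1/(1+\lambda_{a,k}^2)=1$, as it does in \eqref{eq:h}.

If $a$ does not bind, then $K_a\geq g_a$, so $K^{(N)}\geq Ng_a$ and $\gamma_a=g_a$.

Suppose that $a$ binds, and let $u$ be the normalized ground state of $K_a$. For a unit vector $v\perp u$, the function $\Phi=(u\otimes v-v\otimes u)/\sqrt2$ has energy $\langle v,K_av\rangle$. Its modulus $|\Phi|$ is symmetric and vanishes on the diagonal. Its energy is no larger, because the off-diagonal entries of $K^{(2)}$ are non-positive. Thus $m_a\leq g_a$. For $N\geq2$, we freeze all but two coordinates, apply the definition of $m_a$, and sum over pairs. This shows that the $N$-particle energy is at least $Nm_a/2$. The two-particle sector contains no ground state, so $\gamma_a=m_a$.
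\end{proof}

\section{Lower Bounds for the Spectral Gap}\label{sec:lower}

\subsection{A Perimeter Bound}\label{sec:perimeter}
Two devices from the theory of the XXZ ferromagnet underlie this subsection: the telescoping boundary field \cite{KN,NS}, and the lower bound for the Hamiltonian by a multiple of the Ising perimeter \cite{FS}. The new point is that one field can be subtracted for all pairs of species at once without destroying positivity.

Fix a box $\Gamma$ and a direction $k$, and drop the index $k$. Define $V$ on $\bC^{n+1}$ by $V\ket a=\frac12\tanh(\bar t_a)\ket a$, where $\bar t_0=0$.

\begin{lem}\label{lem:two}
On $\bC^{n+1}\otimes\bC^{n+1}$,
\[
h\geq V\otimes1-1\otimes V+\frac12\sum_{a=1}^n\varepsilon(\bar t_a)\big(\proj{a,0}+\proj{0,a}\big).
\]
\end{lem}

\begin{proof}
Both sides leave invariant the span of $\ket{a,b}$ and $\ket{b,a}$ for all $0\leq a,b\leq n$. If $a=b$, the right side vanishes on this space. Let $a\neq b$, labeled so that $\delta=t_a-t_b\geq0$, and put $v=\frac12(\tanh\bar t_a-\tanh\bar t_b)$. In the basis $\ket{a,b},\ket{b,a}$,
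\[
h-(V\otimes1-1\otimes V)=\frac12\begin{pmatrix}1+\tanh\delta-2v&-\sech\delta\\-\sech\delta&1-\tanh\delta+2v\end{pmatrix}.
\]
The smaller eigenvalue of this matrix is
\begin{equation}\label{eq:eig}
\tfrac12\Big(1-\sqrt{(\tanh\delta-2v)^2+\sech^2\delta}\,\Big).
\end{equation}
Each of the four maps $t\mapsto\bar t$ in \eqref{eq:Ea} is non-decreasing and $1$-Lipschitz, so $0\leq\bar t_a-\bar t_b\leq\delta$. By the addition formula,
\[
0\leq2v=\tanh(\bar t_a-\bar t_b)\,(1-\tanh\bar t_a\tanh\bar t_b)\leq2\tanh\delta .
\]
Hence $(\tanh\delta-2v)^2\leq\tanh^2\delta$, and \eqref{eq:eig} is non-negative. This suffices unless one label is $0$ and the other has $\bar t\neq0$. In that case $\bar t=t$ for both labels, so $2v=\tanh\delta$ and \eqref{eq:eig} equals $\varepsilon(\delta)/2$. Since $\varepsilon$ is even, this is the required value.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:exact}(i) and (ii)]
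Let $W$ be multiplication by
\begin{equation}\label{eq:W}
W(\sigma)=\frac12\sum_{x:\,\sigma(x)\neq0}\ \sum_{k=1}^d\ \sum_{\pm}\varepsilon(\bar t_{\sigma(x),k})\,\mathbf 1_{\{x\pm e_k\text{ is unoccupied}\}},
\end{equation}
where sites outside $\Gamma$ count as unoccupied. We claim that
\begin{equation}\label{eq:HW}
H_\Gamma\geq W .
\end{equation}
It is enough to check this on finitely supported vectors, for which all sums are finite. We sum Lemma~\ref{lem:two} over the edges of a line in direction $k$. The last term of the lemma gives the terms of \eqref{eq:W} with $x\pm e_k\in\Gamma$. The terms containing $V$ telescope. They leave nothing if $I_k=\bZ$. If $I_k$ is finite, then $V=0$ and direction $k$ does not contribute to $W$. If $I_k$ is a half-line whose end site carries the label $a$, they leave $\frac12\tanh|\bar t_{a,k}|$, by the choice of signs in \eqref{eq:Ea}. As $\tanh|t|+\sech t\geq1$, this is at least $\frac12\varepsilon(\bar t_{a,k})$, which is the remaining term of \eqref{eq:W}. This proves \eqref{eq:HW}.

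Let $\sigma$ be a non-empty configuration. Choose occupied sites $x$ and $y$ at which the sum of the coordinates is largest and smallest, respectively. Then $x+e_k$ and $y-e_k$ are unoccupied for every $k$. The corresponding $2d$ terms of \eqref{eq:W} are distinct even if $x=y$, so
\begin{equation}\label{eq:corner}
W(\sigma)\geq\tfrac12E_{\sigma(x)}(\Gamma)+\tfrac12E_{\sigma(y)}(\Gamma)\geq\min_aE_a(\Gamma).
\end{equation}
Thus $H_\Gamma\geq\min_aE_a(\Gamma)$ on the orthogonal complement of the vacuum. This is the lower bound in (ii). Part (i) is the case $\Gamma=\bZ^d$, to which no species binds.
\end{proof}

\subsection{Periodic Boundary Conditions}
On a torus, a configuration may wind around and have no extreme particle. Such configurations contain many particles, and we show that this makes their energy large.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:exact}(iii)]
Let $E>0$ be the right side of \eqref{eq:exact}, and let $H$ be the Hamiltonian on the torus of side $L\geq n+2$. Summing Lemma~\ref{lem:two} with $\bar t=t$ gives $H\geq W$ as before. If $1\leq N<L$, each configuration has an empty coordinate hyperplane in every direction. Cutting along these gives a configuration on $\bZ^d$ with the same value of $W$. By \eqref{eq:corner}, $H\geq E$ in these sectors.

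Let $S$ be a segment of $n+1$ sites in direction $k$. Let $W_S$ be the part of $W$ that comes from the edges of $S$, and let $Q_S$ project onto the configurations in which $S$ contains a particle of some species $a$ with $t_{a,k}\neq0$. Consider a sector of $\cH_S$ in the range of $Q_S$. If $H_S$ has a ground state there, then by Proposition~\ref{prop:gs} it is unique, it is positive on every configuration, and the sector has at most $n$ particles. In some configuration the particle $a$ is then next to a vacancy, so $W_S$ does not annihilate the ground state. Since $\cH_S$ is finite-dimensional, it follows that
\[
H_S+W_S\geq\kappa\,Q_S
\]
for some $\kappa>0$ that depends on the parameters but not on $S$ or $L$.

We sum over all segments in all directions. Each edge lies in $n$ segments. Since no $t_a$ vanishes, each particle is at the first site of some segment with $Q_S=1$. Therefore $\kappa N\leq n(H+W)\leq2nH$. If $L\geq2nE/\kappa$, this gives $H\geq E$ also for $N\geq L$.
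\end{proof}

\subsection{Comparison with a Single Species}
We use path comparisons of Dirichlet forms in the manner of Diaconis and Saloff-Coste \cite{DSC}. The constants must not depend on the number of particles. We achieve this by moving at most $\max(n,2)$ particles and freezing the others.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:general}(i)]
By definition $\gamma_a\leq\min(g_a,m_a)$. Let $\psi=\mu^{1/2}f$ belong to a fixed sector with $N\geq1$.

(a) \emph{No species is repeated.} Let $a_1,\dots,a_N$ be the species present, so $N\leq\min(n,|\Gamma|)$. Identify the configurations with the set $X\subseteq\Gamma^N$ of tuples of distinct sites, and extend $\mu$ to $\Gamma^N$ by $\mu(\mathbf x)=\prod_i\mu_{a_i}(x_i)$. Define $P:\Gamma^N\to X$ by $P\mathbf x=\mathbf z$, where $z_i$ is, successively, a site of $\Gamma\setminus\{z_1,\dots,z_{i-1}\}$ closest to $x_i$ in $d_\Gamma$. Then $P$ is the identity on $X$, and $d_\Gamma(x_i,z_i)<n$ because $\Gamma$ is connected. So $F=f\circ P$ belongs to $\ell^2(\Gamma^N,\mu)$.

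Let $\mathbf x,\mathbf y\in\Gamma^N$ differ by one step of one coordinate. Corresponding coordinates of $P\mathbf x$ and $P\mathbf y$ are at distance at most $2n$. We pass from $P\mathbf x$ to $P\mathbf y$ by exchanging, for $i=1,\dots,N$, the contents of the current site of particle $i$ and of its target site. This does not disturb the particles already placed, and it at most doubles the largest distance of a particle from its target. An exchange over distance $r$ is a product of $2r-1$ swaps along edges. Hence $P\mathbf x$ and $P\mathbf y$ are joined by at most $C$ swaps.

Along this path, particle $i$ stays within distance $C$ of $x_i$. All weights on the path are therefore comparable to $\mu(\mathbf x)$, and a given configuration lies on the paths of at most $C$ pairs $(\mathbf x,\mathbf y)$. Let $\cE$ be the quadratic form on $\ell^2(\Gamma^N,\mu)$ of $N$ independent particles with Hamiltonians $K_{a_1},\dots,K_{a_N}$. The Cauchy--Schwarz inequality along the paths gives
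\[
\cE(F)\leq C\langle\psi,H_\Gamma\psi\rangle .
\]
On the other hand, $\cE(F)\geq\min_ag_a\,\|F-\alpha\|^2$, where $\alpha$ is the mean of $F$ if all $a_i$ bind, and $\alpha=0$ otherwise. Restricting the norm to $X$ and using Proposition~\ref{prop:gs}, we obtain
\begin{equation}\label{eq:caseA}
\langle\psi,H_\Gamma\psi\rangle\geq c\min_ag_a\ \operatorname{dist}(\psi,\ker H_\Gamma)^2 .
\end{equation}

(b) \emph{Some species $a$ has $N_a\geq2$.} Let $B(x,r)$ denote the ball in the metric $d_\Gamma$. For $x\in\Gamma$ put
\[
\mathcal L_x(\sigma)=\sum_{\sigma'}\ \sum_{e\subseteq B(x,n+1)}\cD_e(\sigma'),
\]
where $\sigma'$ runs over the rearrangements of $\sigma$ inside $B(x,n+1)$. This ball is connected and has at most $C$ sites. Therefore
\begin{equation}\label{eq:Lsum}
\sum_{\sigma,x}\mathcal L_x(\sigma)\leq C\langle\psi,H_\Gamma\psi\rangle,
\end{equation}
and each such $\sigma'$ is reached from $\sigma$ by at most $C$ swaps inside the ball. Consequently,
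\begin{align}
\mu(\sigma)|f(\sigma)-f(\sigma')|^2&\leq C\mathcal L_x(\sigma)&&\text{for every such }\sigma',\label{eq:loc1}\\
\mu(\sigma)|f(\sigma)|^2&\leq C\mathcal L_x(\sigma)&&\text{if $\sigma$ repeats a species in }B(x,n+1).\label{eq:loc2}
\end{align}
For \eqref{eq:loc2}, apply \eqref{eq:loc1} to a $\sigma'$ in which two equal particles are adjacent, and use the last term of \eqref{eq:form}.

Let $\xi$ be a configuration with two fewer particles of species $a$ than our sector, and with the same numbers of the other species. Call $x$ \emph{blocked} if $\xi$ has no vacancy in $B(x,n)$. Otherwise let $q(x)$ be a vacancy of $\xi$ closest to $x$, chosen by a fixed rule. Call $(x,y)$ \emph{admissible} if neither site is blocked and $q(x)\neq q(y)$. For admissible $(x,y)$, let $\xi^{x,y}$ be $\xi$ with particles of species $a$ added at $q(x)$ and $q(y)$, and put $F_\xi(x,y)=f(\xi^{x,y})$. Put $F_\xi(x,y)=0$ for all other pairs.

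The function $F_\xi$ belongs to $\ell^2(\mu_a\otimes\mu_a)$, is symmetric, and vanishes on the diagonal. By the description of the two-particle sector in the proof of Lemma~\ref{lem:one},
\begin{equation}\label{eq:pair}
m_a\sum_{x,y}\mu_a(x)\mu_a(y)|F_\xi(x,y)|^2\leq C\sum_{(x,y)\text{ admissible}}\ \sum_{x'\sim x}\mu_a(x)\mu_a(y)|F_\xi(x,y)-F_\xi(x',y)|^2 .
\end{equation}
Here $x'\sim x$ denotes adjacency in $\Gamma$. We have used that a difference vanishes unless one of its two pairs is admissible, and that $\mu_a(x')\leq C\mu_a(x)$.

Consider one term on the right, and let $\sigma=\xi^{x,y}$. Then $\mu(\xi)\mu_a(x)\mu_a(y)\leq C\mu(\sigma)$. There are three cases.
\begin{itemize}
\item If $(x',y)$ is admissible, then $\xi^{x',y}$ is a rearrangement of $\sigma$ inside $B(x,n+1)$.
\item If $x'$ is not blocked and $q(x')=q(y)$, then $\sigma$ has two particles of species $a$ in $B(x,n+1)$.
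\item If $x'$ is blocked, then $B(x',n)\neq\Gamma$, because $\xi$ has vacancies. So $B(x',n)$ has at least $n+1$ sites, all occupied, and $\sigma$ repeats a species in $B(x,n+1)$.
\end{itemize}
By \eqref{eq:loc1} in the first case and \eqref{eq:loc2} in the others, the term multiplied by $\mu(\xi)$ is at most $C\mathcal L_x(\sigma)$.

Given $\sigma$ and $x$, there are at most $C$ choices for $q(x)$ and then $N_a-1$ choices for $q(y)$. These determine $\xi$ and leave at most $C$ choices for $y$ and $x'$. Now multiply \eqref{eq:pair} by $\mu(\xi)$ and sum over $\xi$. By \eqref{eq:Lsum}, the right side is at most $C(N_a-1)\langle\psi,H_\Gamma\psi\rangle$. On the left, the pairs of distinct vacancies of $\xi$ alone contribute $m_aN_a(N_a-1)\|\psi\|^2$. Hence
\[
\langle\psi,H_\Gamma\psi\rangle\geq c\,N_am_a\|\psi\|^2 .
\]
Together with \eqref{eq:caseA}, this proves the claim.
\end{proof}

\subsection{The Two-Particle Energy of a Bound Species}\label{sec:bound}
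Fix a species that binds, and drop its index. Let $\pi$ be the probability measure on $\Gamma$ proportional to $\mu$, let $u=\pi^{1/2}$ be the ground state of $K$, and put $p=\sum_x\pi(x)^2$.

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
By Lemma~\ref{lem:one}, only $m\geq cg^{1+d/2}$ remains to be shown. If $\Phi\in\ell^2(\Gamma^2)$ vanishes on the diagonal, then $|\langle u\otimes u,\Phi\rangle|^2\leq(1-p)\|\Phi\|^2$. Since $K^{(2)}\geq g$ on the orthogonal complement of $u\otimes u$, we get $m\geq gp$.

By \eqref{eq:form1}, a bounded $1$-Lipschitz function of one coordinate has variance at most $1/g$ under $\pi$. Truncation and monotone convergence give $\sum_{x,y}\pi(x)\pi(y)|x-y|^2\leq2d/g$. By Markov's inequality, some Euclidean ball of radius $2\sqrt{d/g}$ has probability at least $1/2$. As $g\leq2d$, this ball has at most $Cg^{-d/2}$ sites. The Cauchy--Schwarz inequality yields $p\geq cg^{d/2}$.
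\end{proof}

On a box, the product structure allows a sharp estimate.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:box}]
By Theorem~\ref{thm:general} and Section~\ref{sec:perimeter}, it suffices to prove $m\geq c/T$ for a species that binds. We may assume that $\Gamma$ is finite. Indeed, a finitely supported two-particle vector has the same energy in an infinite box as in all sufficiently large finite sub-boxes, and these have the same value of $T$. We number the directions so that $\ell_k=\min\{|I_k|,1+|t_k|^{-1}\}$.

Let $w=\sum_x\pi(x)\,\delta_x\otimes\delta_x$, and let $\Phi$ vanish on the diagonal. Write $w=p\,u\otimes u+w'$ and $\Phi=\alpha\,u\otimes u+\Phi'$, with $w',\Phi'\perp u\otimes u$. From $\langle w,\Phi\rangle=0$ we obtain
\[
p^2|\alpha|^2=|\langle w',\Phi'\rangle|^2\leq\langle w',(K^{(2)})^{-1}w'\rangle\,\langle\Phi,K^{(2)}\Phi\rangle .
\]
Since also $g\|\Phi'\|^2\leq\langle\Phi,K^{(2)}\Phi\rangle$, it follows that
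\begin{equation}\label{eq:green}
\frac1m\leq\frac1g+\int_0^\infty\big(A(s)-1\big)\,ds,\qquad A(s)=p^{-2}\langle w,e^{-sK^{(2)}}w\rangle .
\end{equation}
On a box, $A(s)=\prod_kA_k(s)$, where $A_k\geq 1$ is the same quantity for the interval $I_k$. If $|I_k|=1$, then $A_k=1$.

Consider therefore the interval $\{1,\dots,L\}$ with $L\geq2$, parameter $\lambda=e^t$ and $\ell=\min\{L,1+|t|^{-1}\}$. Summing geometric series gives
\begin{equation}\label{eq:pi}
c/\ell\leq p\leq\max_x\pi(x)\leq C/\ell .
\end{equation}
Here $K=\nabla^*\nabla$ with $(\nabla\psi)(x)=(\psi(x+1)-\lambda\psi(x))/\sqrt{1+\lambda^2}$ for $1\leq x<L$. The matrix $\nabla\nabla^*$ is tridiagonal with entries $1$ and $-\frac12\sech t$. For $1\leq j<L$ it has the normalized eigenvectors $v_j(x)=\sqrt{2/L}\,\sin(\theta_jx)$, where $\theta_j=j\pi/L$, with eigenvalues
\[
\eta_j=\frac{|e^{i\theta_j}-\lambda|^2}{1+\lambda^2}=1-\sech t\,\cos\theta_j\geq c\Big(t^2+\frac{j^2}{L^2}\Big).
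\]
In particular $\eta_1\geq c/\ell^2$. The excited states of $K$ are $\eta_j^{-1/2}\nabla^*v_j$. Their entries are at most $\sqrt{2/L}$ in modulus, since $\sin(\theta(x-1))-\lambda\sin(\theta x)$ is the imaginary part of $e^{i\theta x}(e^{-i\theta}-\lambda)$. The kernel $G_s$ of $e^{-sK}$ thus satisfies
\[
G_{2s}(x,x)\leq\pi(x)+\frac2L\sum_{j=1}^{L-1}e^{-csj^2/L^2}\leq\frac C\ell+\frac C{\sqrt{1+s}} .
\]
Using $2\pi(x)\pi(y)\leq\pi(x)^2+\pi(y)^2$ and \eqref{eq:pi}, we find
\[
A(s)=p^{-2}\sum_{x,y}\pi(x)\pi(y)G_s(x,y)^2\leq p^{-2}\sum_x\pi(x)^2G_{2s}(x,x)\leq C\Big(1+\frac\ell{\sqrt{1+s}}\Big).
\]
We use this for $s\leq\ell^2$. For $s\geq\ell^2$, the spectral theorem gives $A(s)-1\leq e^{-\eta_1(s-\ell^2)}(A(\ell^2)-1)$. Altogether, for every direction $k$ and all $s\geq0$,
\begin{equation}\label{eq:Ak}
0\leq A_k(s)-1\leq\frac{C\ell_k}{\sqrt{1+s}}\,e^{-cs/\ell_k^2}.
\end{equation}

Returning to the box, we expand $A-1=\sum_{J\neq\emptyset}\prod_{k\in J}(A_k-1)$ and integrate \eqref{eq:Ak}. A set $J=\{k\}$ contributes at most $C\ell_k^2$. A set $J=\{j,k\}$ with $j<k$ contributes at most $C\ell_j\ell_k\log(1+\ell_k)$. A set with $|J|\geq3$ contributes at most $C\prod_{k\in J}\ell_k$. Since $1/g\leq C\ell_1^2$, the bound \eqref{eq:green} gives $1/m\leq CT$.
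\end{proof}

\subsection{Convex Volumes}\label{sec:convex}
In this subsection the constants may also depend on $D$, $R$ and $t_a$. We use the following elementary fact: if $z_j\in D$, $|z_j|\to\infty$ and $z_j/|z_j|\to v$, then $v\in\rec D$. Indeed, for $z\in D$ and $s\geq0$, the point $z+sv$ is a limit of points on the segments $[z,z_j]$. By compactness of the unit sphere,
\begin{equation}\label{eq:limsup}
\limsup_{z\in D,\ |z|\to\infty}\frac{t_a\cdot z}{|z|}\leq\beta_a,
\end{equation}
and the same holds with $\Gamma$ in place of $D$. If $\beta_a<0$, then $\mu_a$ decays exponentially on $\Gamma$, so $a$ binds. If $\beta_a\geq0$, then $\mu_a$ is bounded below on the infinitely many sites near a ray of $D$ in a maximizing direction, so $a$ does not bind.

\begin{proof}[Proof of Theorem~\ref{thm:convex}, gapped case]
By Theorem~\ref{thm:general}, it suffices to show that $\beta_a\neq0$ implies $g_a>0$. Drop the index $a$ and fix $r>0$. For each $x\in\Gamma$ outside a finite set $Y$, we choose $z\in D$ with $|z-x|\leq R$ and a unit vector $v$ such that
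\[
z+rv\in D\qquad\text{and}\qquad t\cdot v\geq|\beta|/2 .
\]
If $\beta>0$, take a maximizing direction in $\rec D$. If $\beta<0$, take the direction from $z$ to a fixed point of $D$. By convexity and \eqref{eq:limsup}, this works whenever $|x|$ is large.

Let $\hat x\in\Gamma$ be within distance $R$ of $z+rv$. Then $|\hat x-x|\leq r+2R$ and $\mu(x)\leq e^{4R|t|-|\beta|r}\mu(\hat x)$. The map $x\mapsto\hat x$ is at most $(2r+4R+1)^d$-to-one. We can therefore fix $r$ so large that, with norms taken in $\ell^2(\Gamma,\mu)$,
\[
\sum_{x\notin Y}\mu(x)|f(\hat x)|^2\leq\tfrac14\|f\|^2\qquad\text{for all }f .
\]
The sites $x$ and $\hat x$ are joined in $\Gamma$ by a path of length at most $R(r+2R)$. The weights on this path are comparable, and each edge lies on boundedly many such paths. Hence $\sum_{x\notin Y}\mu(x)|f(x)-f(\hat x)|^2\leq C\cE(f)$. If $f$ vanishes on $Y$, we conclude that
\[
\|f\|^2\leq\tfrac12\|f\|^2+2C\cE(f).
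\]
Thus $K\geq1/(4C)$ on a subspace of finite codimension. By the min-max principle, the spectrum of $K$ below $1/(4C)$ is a finite set, and so $g>0$.
\end{proof}

\section{Upper Bounds and Closures of the Spectral Gap}\label{sec:upper}

The one-species models are restrictions of $H_\Gamma$ to sums of sectors. Hence $\gamma(\Gamma)\leq\min_a\gamma_a(\Gamma)$, which completes the proof of Theorem~\ref{thm:general}. The other upper bounds are variational.

\subsection{One-Particle Excitations}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:exact}]
On $\bZ^d$ the bound is due to \cite{BHNY}; we give the argument for all boxes. The operator $K_a$ is a sum of one-dimensional operators that act on different coordinates, so the bottoms of their spectra add. If $I_k$ is finite or $\bar t_{a,k}\neq t_{a,k}$, then $\lambda_{a,k}^x$ is square-summable on $I_k$, and the $k$-th bottom is $0=\varepsilon(\bar t_{a,k})$. Otherwise $I_k$ is infinite and $\bar t_{a,k}=t_{a,k}$. On $\bZ$ the dispersion relation is $1-\sech(t_{a,k})\cos\theta$, with minimum $\varepsilon(t_{a,k})$. Finitely supported trial functions can be translated into the interior of $I_k$, so the $k$-th bottom is at most this number. Thus $\inf\spec K_a\leq E_a(\Gamma)$. If $a$ does not bind, then $K_a$ has no kernel, and $\gamma(\Gamma)\leq E_a(\Gamma)$.

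On the torus, the constant one-particle wave function of species $a$ is an eigenvector with eigenvalue $\sum_k\varepsilon(t_{a,k})$.
\end{proof}

The closure of the gap on a convex volume follows from a growth argument that goes back to Brooks \cite{Br}.

\begin{proof}[Proof of Theorem~\ref{thm:convex}, gapless case]
Suppose that $\beta_a=0$. By \eqref{eq:limsup}, the function $f(x)=e^{-\alpha|x|}$ belongs to $\ell^2(\Gamma,\mu_a)$ for every $\alpha>0$. By \eqref{eq:form1}, $\cE_a(f)\leq d(e^\alpha-1)^2\|f\|^2$. Letting $\alpha\downarrow0$ gives $\inf\spec K_a=0$. We saw in Section~\ref{sec:convex} that $a$ does not bind, so $K_a$ has no kernel and $\gamma(\Gamma)=0$.
\end{proof}

\subsection{Two-Particle Excitations}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:box}]
If $a$ does not bind, we have just shown that $\gamma(\Gamma)\leq E_a(\Gamma)$. It remains to prove $m\leq C/T$ for a species that binds. We keep the notation of Section~\ref{sec:bound}; the bounds \eqref{eq:pi} hold on half-lines too. Let $x,y$ be independent with law $\pi$. For square-integrable symmetric $F$ vanishing on the diagonal,
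\[
m\,\bE F^2\leq2\,\mathcal G(F),\qquad\mathcal G(F)=\bE\sum_{x'\sim x}|F(x',y)-F(x,y)|^2 .
\]
The differences $x_k-y_k$ are independent, and the $k$-th takes any given value with probability at most $C/\ell_k$. Let $C_0$ be a large constant. We make three choices of $F$.

First let $F=|x_1-y_1|$. Then $\mathcal G(F)\leq2$, and $\bE F^2\geq c\ell_1^2$ if $\ell_1\geq C_0$. So $m\leq C/\ell_1^2$.

Next let $F=\mathbf 1_{\{x\neq y\}}$. Then $\mathcal G(F)\leq C/(\ell_1\cdots\ell_d)$, and $\bE F^2\geq1/2$ if $\ell_1\cdots\ell_d\geq C_0$. So $m\leq C/(\ell_1\cdots\ell_d)$. Both conclusions also hold without the conditions involving $C_0$, because $m\leq4d$.

Finally, for $d\geq2$, let $r=|x_1-y_1|+|x_2-y_2|$ and $F=\log(1+\min(r,\ell_2))$. Then
\[
\mathcal G(F)\leq\frac C{\ell_1\ell_2}\sum_{z\in\bZ^2,\ |z|\leq\ell_2+1}\frac1{(1+|z|)^2}\leq\frac{C\log(1+\ell_2)}{\ell_1\ell_2}.
\]
The event $r\leq\sqrt{\ell_2}$ has probability at most $C/\ell_1$. If $\ell_2\geq C_0$, it follows that $\bE F^2\geq c\log^2(1+\ell_2)$, and hence $m\leq C/(\ell_1\ell_2\log(1+\ell_2))$. If $\ell_2<C_0$, this bound follows from the first one. The three bounds together give $m\leq C/T$.
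\end{proof}

\subsection{Low-lying States at the Boundary}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
(i) Let $\lambda\in(0,1)$ be the common parameter, and consider the comb
\[
\Gamma=\{(x,0):x\geq0\}\cup\bigcup_{j\geq1}S_j,\qquad S_j=\{(2j,-y):1\leq y\leq j\}.
\]
The $\mu_1$-mass of $S_j$ lies between $\lambda^{2j}$ and $\lambda^{2j}/(1-\lambda^2)$, so the particle binds. Only one edge leaves $S_j$, and \eqref{eq:form1} gives $\cE_1(\mathbf 1_{S_j})\leq\lambda^{4j}$. After normalization, these indicator functions form an orthonormal sequence with energies at most $\lambda^{2j}\to0$. Since $\ker K_1$ is one-dimensional, $g_1=0$.

(ii) Take the sector with one particle of each species, and normalize $\mu$ to a probability measure. The order of the species is then uniform and independent of the set of occupied sites. Let $f=\varphi(j)$, where species $1$ is the $j$-th particle from the left and $\varphi(j)=\cos(\pi(j-\frac12)/n)$. Then $f$ has mean zero, so $\psi=\mu^{1/2}f$ is orthogonal to the ground state. Only swaps of two adjacent particles change $f$. Bounding the probability of each adjacency by one, we obtain from \eqref{eq:form}
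\[
\langle\psi,H_\Gamma\psi\rangle\leq\frac1{2n}\sum_{j=1}^{n-1}|\varphi(j+1)-\varphi(j)|^2=\Big(1-\cos\frac\pi n\Big)\frac1n\sum_{j=1}^n\varphi(j)^2=\Big(1-\cos\frac\pi n\Big)\|\psi\|^2 .
\]

(iii) Let $\Gamma=\{(0,y):y\geq0\}\cup\{(1,y):y\leq0\}$. This is a doubly infinite path with one horizontal edge, and neither species binds to it. The configuration with species $2$ at $(0,0)$ and species $1$ at $(1,0)$ has energy
\[
\frac1{1+e^{4s}}+\frac2{1+e^{6s}}\leq3e^{-4s}.
\]
Its sector contains no ground state, so $\gamma\leq3e^{-4s}$.

The operator $K_1$ is the sum over the edges of the projections onto the unit vectors $(\delta_{x+e_k}-\lambda_{1,k}\delta_x)/(1+\lambda_{1,k}^2)^{1/2}$. Its non-zero spectrum is that of their Gram matrix, which is tridiagonal with unit diagonal. The two edges at $(0,0)$ have overlap at most $(1+e^{-2s})^{-1/2}$. All other overlaps are at most $e^{-3s}$ in modulus. Hence, for large $s$,
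\[
\gamma_1=g_1\geq1-(1+e^{-2s})^{-1/2}-2e^{-3s}\geq\tfrac13e^{-2s}.
\]
The reflection $(x,y)\mapsto(1-x,-y)$ preserves $\Gamma$ and interchanges the species, so $\gamma_2=\gamma_1$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{The One-Dimensional Conjecture}\label{sec:phases}
In \cite{BN12}, the two terms of each $\phi_{ab}$ carry an arbitrary relative phase. This changes only the phase of the off-diagonal entries in the proof of Lemma~\ref{lem:two}, which does not affect \eqref{eq:eig}. In the one-particle sectors on $\bZ^d$ it translates the dispersion relation. Therefore \eqref{eq:exact} holds for all phases.

The conjecture of \cite{BN12} concerns the gap in the thermodynamic limit, and we have proved it for the GNS Hamiltonian of the infinite chain. It is false if read as a statement about the limit of open chains. For $n\geq3$ and a small common parameter, Proposition~\ref{prop:examples}(ii) bounds those gaps by $1/2$, while the bulk gap is close to $1$. The excitation responsible permutes the particles bound to an edge.

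\subsection{Edge versus Bulk Gaps}
In the bulk, the gap is the least energy of one particle. When a species binds, its gap is instead the least energy of two equal particles. In the representation \eqref{eq:form}, $m_a$ is the exponential rate at which two independent random walks meet. This explains the dependence on the dimension in Theorem~\ref{thm:box}, which is that of the meeting time on a torus \cite{Cox}. A two-particle encounter rate plays a similar role for symmetric random circuits in \cite{Y}.

Some quantitative questions remain. When a species binds to a box, we have determined the gap only up to constants. We do not claim that the exponent $1+d/2$ in Theorem~\ref{thm:general}(ii) is optimal. On a slanted half-space with $n\geq2$, Theorem~\ref{thm:general} gives $c\min_ag_a\leq\gamma\leq\min_ag_a$, and we do not know whether the second inequality is an equality. By Proposition~\ref{prop:examples}(iii), a proof of equality would have to use the geometry of the half-space.

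\end{document}
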